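\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathrm{U}(1)}
\newcommand{\sU}{\underline{\mathrm{U}(1)}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathscr{T}_{\mathcal{G}}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Multiplicative Bundle Gerbes with Connection\\ from One Cochain Equation}
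\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multiplicative bundle gerbe with connection can be written as one cochain on the nerve of a Lie group, whose coboundary is a pair of differential forms. From this equation we derive short proofs of Waldorf's results on such gerbes: their classification, the smooth central extension of the loop group that they define, and their Chern-Simons bundle 2-gerbe.
\end{abstract}

\section*{Introduction}

The local data of a $\U$-bundle with connection form a \v Cech cochain $x$, and all conditions on these data fit into the equation $Dx=F$, where $F$ is the curvature. One degree higher, the same is true for a bundle gerbe with connection.

Over a Lie group $G$, Waldorf \cite{Wal10} introduced \emph{multiplicative} bundle gerbes with connection, building on \cite{BM94,CJM}. They involve a gerbe over $G$, an isomorphism over $G^2$ and an associator over $G^3$, and they have two curvatures, $H\in\Omega^3(G)$ and $\rho\in\Omega^2(G^2)$. They too are the solutions of a single equation,
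\[
\D x=(H,\rho).
\]
Two choices make this equation easy to use. We do not truncate the Deligne complex, so that $\D$ computes $H^*(BG,\U)$. And we take \v Cech cochains in a model that pulls back strictly along all smooth maps, so that the equation can be restricted to loops or moved to a principal bundle.

We use it to prove both theorems of \cite{Wal10}, together with the classification stated in the introduction of that article, in their original generality. The equation is set up in Section \ref{sec:cochains}. In Section \ref{sec:class} we show:
\begin{enumerate}
\item[(a)] For any $G$, the pair $(H,\rho)$ occurs if and only if it is closed and integral. The isomorphism classes with these curvatures then form a torsor over $H^3(BG,\U)$ (Theorem \ref{th:curv}).
\item[(b)] For compact $G$, each multiplicative bundle gerbe has a connection, and the resulting isomorphism classes form a torsor over $\Omega^2(G)$ (Theorem \ref{th:compact}).
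\end{enumerate}
The proof of (a) only asks whether a cocycle is a coboundary. It replaces the auxiliary complex of curvatures and the comparisons with the extended de Rham isomorphism in \cite{Wal10}. For (b) one averages over $G$.

Section \ref{sec:app} contains the two theorems, both for arbitrary $G$.

1.) The transgression of a multiplicative bundle gerbe with connection is a Fr\'echet Lie group and a central extension of $LG$ (Theorem \ref{th:loop}). The proof in \cite{Wal10}, followed in later work such as \cite{NW11}, constructs a transgression functor, shows that it is monoidal and natural, and applies Grothendieck's description of central extensions. Another route uses fibre integration in the differential cohomology of stacks, see \cite[Sec.~23.4]{ADH}. We need neither. The group is the kernel of an explicit homomorphism, and one integral shows that its charts, product and inversion are smooth.

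2.) Together with a principal $G$-bundle with connection, the gerbe defines a Chern-Simons bundle 2-gerbe with connection (Theorem \ref{th:cs}). The construction is that of \cite{Wal10}, which has predecessors in \cite{Joh02,CJM}. Its verification becomes the sum of two coboundaries.

The further applications in \cite{Wal10}, such as bi-branes, are not treated.

\paragraph{Earlier work.}
Cochains whose coboundary is a differential form go back to Cheeger and Simons \cite{CS85}. They are the sparks of Harvey and Lawson, and the argument for (a) is the one behind \cite[Prop.~1.3]{HL03}. The \v Cech model is Godement's \cite{God58}. The averaging lemma is the lowest case of a theorem of Bott \cite{Bot73}; we prove that case. Tellez-Dominguez \cite{Tel23} has shown that the 2-form in (b) can be fixed canonically. Transgression of gerbes is due to Gaw\c{e}dzki \cite{Gaw88} and Brylinski \cite{Bry93}, and was applied to loop groups in \cite{BM94}. The functions in Lemma \ref{lem:smooth} are the usual local cocycle of an extension \cite[Prop.~1.6]{Bry00}; for tori, Ganter \cite{Gan14} writes such a cocycle as a holonomy. The contribution of this article is the shorter derivation.

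\section{Cochain Description}\label{sec:cochains}

We write $\U=\R/\Z$ additively, and $\sU$ for the sheaf of smooth $\U$-valued functions.

Following \cite[II.5.8]{God58}, we form \v Cech cochains on a manifold $X$ with open covers $(U_x)_{x\in X}$ that are indexed by the points and satisfy $x\in U_x$. The group $\check C^p(X,-)$ is the direct limit under shrinking the sets $U_x$. A smooth map $f:Y\to X$ induces the cover $(f^{-1}U_{f(y)})_{y\in Y}$ and the pullback
\[
(f^*c)_{y_0\dots y_p}=f^*\big(c_{f(y_0)\dots f(y_p)}\big),
\]
which is strictly functorial. Let $K(X)$ be the total \v Cech complex of the \emph{untruncated} complex of sheaves
\[
\sU\xrightarrow{\ \dd\ }\underline\Omega^1\xrightarrow{\ \dd\ }\underline\Omega^2\xrightarrow{\ \dd\ }\underline\Omega^3\xrightarrow{\ \dd\ }\cdots,
\]
with differential $D=\delta+(-1)^p\dd$ in \v Cech degree $p$. A global $k$-form is regarded as an element of $K^k(X)$ of \v Cech degree zero, reduced modulo $\Z$ if $k=0$. On global forms $D=\dd$.

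We use three standard facts. None of them involves a group structure on $X$.
\begin{enumerate}
\item[(F1)] The cohomology of $K(X)$ is $H^*(X,\U)$, and a closed form represents the reduction of its de Rham class. This is the Poincar\'e lemma.
\item[(F2)] The sequence $0\to\Omega^k(X)\to\check C^0(X,\underline\Omega^k)\to\check C^1(X,\underline\Omega^k)\to\cdots$ is exact, by a partition of unity.
\item[(F3)] Bundle gerbes with connection are described by their local data \cite{Bry93,MS00,SW07,Bun17}. Precisely, their 2-groupoid over $X$ is equivalent, compatibly with pullbacks and tensor products, to the following one. An object is a $\xi\in K^2(X)$ such that $D\xi$ is a global form, the curvature. A 1-isomorphism $\xi\to\xi'$ is an $\eta\in K^1(X)$ with $D\eta=\xi-\xi'$. A 2-isomorphism $\eta\Rightarrow\eta'$ is a $b\in K^0(X)$ with $Db=\eta-\eta'$. Compositions and tensor products are sums. The trivial gerbe $\I_\varphi$ with curving $\varphi\in\Omega^2(X)$ corresponds to $\varphi$.
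\end{enumerate}

Now let $G$ be a Lie group. Indices denote pullbacks to $G^q$; for example, $\M_{12,3}$ is the pullback of $\M$ along $(g_1,g_2,g_3)\mapsto(g_1g_2,g_3)$. The alternating sum of the pullbacks along the face maps of the nerve $G^\bullet$ is denoted $\Delta$. Thus
\[
\Delta\xi=\xi_2-\xi_{12}+\xi_1,\qquad
\Delta\mu=\mu_{2,3}-\mu_{12,3}+\mu_{1,23}-\mu_{1,2}.
\]

\begin{definition}[\cite{Wal10}]
A \emph{multiplicative bundle gerbe with connection} $(\G,\M,\alpha)$ consists of a bundle gerbe $\G$ with connection over $G$, a 1-isomorphism
\[
\M:\G_1\otimes\G_2\to\G_{12}\otimes\I_\rho
\]
for some $\rho\in\Omega^2(G^2)$ with $\Delta\rho=0$, and a 2-isomorphism
\[
\alpha:\M_{12,3}\circ\M_{1,2}\Rightarrow\M_{1,23}\circ\M_{2,3}
\]
that satisfies the pentagon axiom. Identity tensor factors are suppressed. An \emph{isomorphism} between two of them, with $\rho=\rho'$, is a 1-isomorphism $\mathcal A:\G\to\G'$ with a 2-isomorphism $\beta:\mathcal A_{12}\circ\M\Rightarrow\M'\circ(\mathcal A_1\otimes\mathcal A_2)$ that intertwines $\alpha$ and $\alpha'$.
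\end{definition}

We consider the total complexes
\[
\K^m=\bigoplus_{q\ge1}K^{m-q}(G^q),\qquad
\mathbf\Omega^m=\bigoplus_{q\ge1}\Omega^{m-q}(G^q),
\]
with differential $\D=\Delta-(-1)^qD$ on the summand belonging to $G^q$. The cohomology of $G^\bullet$ with constant coefficients is that of $BG$ \cite{Seg68,BSS}, and omitting the point $G^0$ only affects degree zero. Hence, by (F1), the map $\mathbf\Omega\to\K$ induces the coefficient homomorphism
\begin{equation}\label{eq:coeff}
H^m(\mathbf\Omega)=H^m(BG,\R)\longrightarrow H^m(BG,\U)=H^m(\K),\qquad m>0.
\end{equation}

Let $M^{n+1}_\R(G)$ be the group of cocycles in $\mathbf\Omega^{n+2}$ with components only over $G$ and $G^2$. These are the pairs $(H,\rho)$ with $\dd H=0$, $\Delta H=\dd\rho$ and $\Delta\rho=0$. Let $M^{n+1}_\Z(G)$ be the subgroup of those whose class comes from $H^{n+2}(BG,\Z)$. We put
\[
\hat H^{n+1}(G):=\big\{(x,w)\in\K^{n+1}\times M^{n+1}_\R(G)\ \big|\ \D x=w\big\}\Big/\big(\D\K^n\times0\big).
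\]
For $n\ge1$, the pair $w$ is determined by $x$, and it is automatically closed because $\D^2=0$.

\begin{proposition}\label{prop:dict}
Isomorphism classes of multiplicative bundle gerbes with connection over $G$ correspond bijectively to the elements of $\hat H^3(G)$.
\end{proposition}

\begin{proof}
By (F3), a triple $(\G,\M,\alpha)$ translates into $x=(\xi,\mu,a)\in K^2(G)\oplus K^1(G^2)\oplus K^0(G^3)$, subject to
\begin{equation}\label{eq:main}
D\xi=H,\qquad \Delta\xi-D\mu=\rho,\qquad \Delta\mu+Da=0,\qquad \Delta a=0.
\end{equation}
The first equation names the curvature of $\G$. The next two give source and target of $\M$ and of $\alpha$, and the last is the pentagon axiom. Together they read $\D x=(H,\rho)$.

An isomorphism $(\mathcal A,\beta)$ translates into $(\eta,b)\in K^1(G)\oplus K^0(G^2)$ with
\[
\xi-\xi'=D\eta,\qquad \mu-\mu'=\Delta\eta+Db,\qquad a-a'=-\Delta b,
\]
where the last equation is the compatibility with the associators. Together they read $x-x'=\D(\eta,-b)$.
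\end{proof}

\begin{remark}
Up to signs and the choice of \v Cech model, $\hat H^{n+1}(G)$ is the group $H^{n+1}(BG,\mathcal D^{bi}(n))$ of \cite{Wal10}, which is defined with the complex truncated after $\underline\Omega^n$. Indeed, since $q\ge1$, truncation does not change $\K^m$ for $m\le n+1$, and in degree $n+2$ it only discards $\check C^0(G,\underline\Omega^{n+1})$. A cocycle there is a pair $(x,\rho)$ with $\Delta\rho=0$ such that $\D x=\rho$ up to a discarded component $H$. Then $\D^2=0$ says that $H$ is global and $(H,\rho)\in M^{n+1}_\R(G)$. For the same reason, $H^m(BG,\mathcal D^{bi}(n))=H^m(\K)=H^m(BG,\U)$ for $0<m\le n$.
\end{remark}

\section{Classification}\label{sec:class}

\subsection*{Prescribed Curvatures}

\begin{theorem}\label{th:curv}
For every Lie group $G$ and every $n\ge0$, the map $(x,w)\mapsto w$ gives an exact sequence
\[
0\to H^{n+1}(BG,\U)\to\hat H^{n+1}(G)\to M^{n+1}_\Z(G)\to0.
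\]
\end{theorem}

\begin{proof}
The kernel is $H^{n+1}(\K)$ by definition. The equation $\D x=w$ has a solution if and only if the class of $w$ is in the kernel of \eqref{eq:coeff}. By the long exact sequence of $\Z\to\R\to\U$, this kernel is the image of $H^{n+2}(BG,\Z)$.
\end{proof}

\subsection*{Compact Groups}

\begin{lemma}\label{lem:avg}
Let $G$ be compact. A $\Delta$-closed real function on $G^q$ is $\Delta$-exact for $q\ge1$. A $\Delta$-closed 1-form on $G^q$ is $\Delta$-exact for $q\ge2$.
\end{lemma}

\begin{proof}
Pullback along $(g_0,\dots,g_q)\mapsto(g_0^{-1}g_1,\dots,g_{q-1}^{-1}g_q)$ identifies forms on $G^q$ with forms on $G^{q+1}$ that are invariant and horizontal for the diagonal left action. The face maps then omit one coordinate. For any vector-valued form $\psi$ on $G^{q+1}$, $q\ge1$, put
\[
h\psi:=\int_G i_g^*\psi\;\dd g,\qquad i_g(g_0,\dots,g_{q-1}):=(g,g_0,\dots,g_{q-1}),
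\]
using the normalized Haar measure. Then $h$ commutes with the action. From $i_g^*\Delta\psi=\psi-\Delta i_g^*\psi$ we get $h\Delta+\Delta h=\id$. This proves the claim for functions.

If $\psi$ is a $\Delta$-closed, invariant and horizontal 1-form, then $\chi:=h\psi$ is invariant and $\Delta\chi=\psi$. It remains to make $\chi$ horizontal. Contraction with the fundamental vector fields gives an equivariant function $\iota\chi:G^q\to\mathfrak g^*$ with $\Delta\iota\chi=\iota\psi=0$. As $q\ge2$, we have $\iota\chi=\Delta f$ with the equivariant function $f:=h\iota\chi$. The 1-form $\nu:=f(\dd g_0\,g_0^{-1})$ is invariant and $\iota\nu=f$. So $\chi-\Delta\nu$ is an invariant and horizontal primitive of $\psi$.
\end{proof}

Let $p:\K\to\mathbf C$ be the projection onto the $\sU$-valued components. It is a surjective chain map, and $\mathbf C$ computes $H^*(BG,\sU)$. The 3-cocycles of $\mathbf C$ describe multiplicative bundle gerbes without connection \cite[Prop.~1.7]{Bry00}, and $p$ forgets the connection. The \emph{multiplicative class} $\MC(x)\in H^4(BG,\Z)$ is the image of $[p(x)]$ under the connecting homomorphism of $\Z\to\underline\R\to\sU$.

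\begin{theorem}\label{th:compact}
For compact $G$, the sequence
\[
0\to\Omega^2(G)\to\hat H^3(G)\xrightarrow{\ \MC\ }H^4(BG,\Z)\to0
\]
is exact, where $\varphi\in\Omega^2(G)$ is sent to $x=(\varphi,0,0)$. Moreover, every 3-cocycle of $\mathbf C$ lifts to a solution of \eqref{eq:main}.
\end{theorem}

\begin{proof}
By (F2) and Lemma \ref{lem:avg}, $H^m(BG,\underline\R)=0$ for $m>0$. So the connecting homomorphism is bijective, and we may replace $\MC(x)$ by $[p(x)]$.

Let $\N:=\ker p$, and let $\N_0\subset\N$ be the subcomplex of global forms of positive degree. By (F2), $\N/\N_0$ is acyclic:
\begin{equation}\label{eq:global}
y\in\N\ \text{ and }\ \D y\in\N_0\quad\Longrightarrow\quad y\in\N_0+\D\N.
\end{equation}

Given a 3-cocycle of $\mathbf C$, choose any lift $x\in\K^3$. Apply \eqref{eq:global} to $y=\D x$. After changing the lift we have $\D x=(H,\rho,\sigma,0)$ with global forms. Here $\sigma\in\Omega^1(G^3)$ is $\Delta$-closed, so $\sigma=\Delta\psi$ by Lemma \ref{lem:avg}. Then $x-\psi$ is a lift with $\D(x-\psi)=(H,\rho+\dd\psi)$.

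Next, let $x$ solve \eqref{eq:main} and suppose $[p(x)]=0$. After subtracting a coboundary, $x\in\N$. By \eqref{eq:global} we may even assume $x=(\varphi,\psi,0)$ with global forms. Then $\Delta\psi=0$ by \eqref{eq:main}, so $\psi=\Delta\chi$ by Lemma \ref{lem:avg}, and $x-\D\chi=(\varphi-\dd\chi,0,0)$.

Finally, if $\varphi$ is sent to zero, then $\rho=\Delta\varphi$ vanishes. Evaluating $\Delta\varphi$ at $(g,1)$ on tangent vectors $(X,0)$ and $(0,Y)$ gives $\varphi_g(X,gY)=0$. Hence $\varphi=0$.
\end{proof}

The corresponding sequence in \cite{Wal10} begins with a group of closed, $\Delta$-closed and integral 2-forms on $G$. The last step of the proof shows that this group is zero, so the two sequences agree.

\section{Applications}\label{sec:app}

From now on $G$ is an arbitrary Lie group, and $(\G,\M,\alpha)$ is a multiplicative bundle gerbe with connection, represented by a solution $x=(\xi,\mu,a)$ of \eqref{eq:main}.

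\subsection*{Loop Group Extensions}

Let $LG=C^\infty(S^1,G)$, with its usual Fr\'echet Lie group structure. The \emph{transgression} $\T$ is the set of pairs of a loop $\gamma$ and a 2-isomorphism class of trivializations $\gamma^*\G\to\I_0$. The product of trivializations $\mathcal T_1$ and $\mathcal T_2$ over $\gamma_1$ and $\gamma_2$ is $(\mathcal T_1\otimes\mathcal T_2)\circ(\gamma_1,\gamma_2)^*\M^{-1}$.

Put $Q:=K^1(S^1)/DK^0(S^1)$, and write $\xi(\gamma)$ and $\mu(\gamma_1,\gamma_2)$ for pullbacks to $S^1$. By (F3),
\[
\T=\{(\gamma,t)\in LG\times Q\mid Dt=\xi(\gamma)\},
\]
and the product is
\begin{equation}\label{eq:prod}
(\gamma_1,t_1)(\gamma_2,t_2)=\big(\gamma_1\gamma_2,\ t_1+t_2-\mu(\gamma_1,\gamma_2)\big).
\end{equation}
We identify the subgroup $H^1(S^1,\U)\subset Q$ with $\U$, the class of a 1-form $A$ being $\int_{S^1}A$ modulo $\Z$. Up to a fixed sign, this is the holonomy of flat bundles. The group $\U$ acts on $\T$ by $(\gamma,t)+u:=(\gamma,t+u)$.

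\begin{lemma}\label{lem:group}
As an abstract group, $\T$ is a central extension of $LG$ by $\U$.
\end{lemma}

\begin{proof}
Since $\Delta\mu=-Da$, the map $\mu:LG\times LG\to Q$ is a group 2-cocycle. So \eqref{eq:prod} makes $LG\times Q$ a central extension of $LG$ by $Q$. Since $D\mu=\Delta\xi-\rho$ and 2-forms vanish on $S^1$, the map
\[
LG\times Q\to K^2(S^1):(\gamma,t)\mapsto Dt-\xi(\gamma)
\]
is a homomorphism, and $\T$ is its kernel. Each $\xi(\gamma)$ is a cocycle and $H^2(S^1,\U)=0$. Hence the fibre of $\T$ over $\gamma$ is non-empty, and it is a torsor over $H^1(S^1,\U)$.
\end{proof}

The smooth structure rests on the following observation, used once for $k=2$ and once for $k=1$.

\begin{lemma}\label{lem:circle}
Let $X$ be a manifold homotopy equivalent to $S^1$, and let $k\ge1$. If $y\in K^k(X)$ and $Dy$ is a global form, then $y\in\Omega^k(X)+DK^{k-1}(X)$.
\end{lemma}

\begin{proof}
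The closed form $Dy$ has degree at least two, so $Dy=\dd\varphi$. The class of the cocycle $y-\varphi$ is represented by a closed form, because $H^k(X,\R)\to H^k(X,\U)$ is surjective.
\end{proof}

For a loop $\gamma$ in a Lie group, let $\tilde\gamma(z):=(z,\gamma(z))$ be its graph. A \emph{tube} around $\gamma$ is a set $\{(z,\gamma(z)g)\mid z\in S^1,\ g\in U\}$, where $U$ is an open ball around $1$. Tubes are homotopy equivalent to $S^1$. As $S^1$ is compact, every neighborhood of the graph contains one.

A \emph{local trivialization} is an open set $W\subset S^1\times G$ with a cochain $t\in K^1(W)$ such that $B:=\xi-Dt$ is a global form; here $\xi$ is pulled back to $W$. In geometrical terms, it is an isomorphism $\G|_W\to\I_B$. It defines a section
\[
s(\gamma):=(\gamma,\tilde\gamma^*t)
\]
of $\T$ over the open set $V\subset LG$ of loops with graph in $W$. By Lemma \ref{lem:circle}, every tube carries a local trivialization, so these sets cover $LG$. The sections that define the Fr\'echet structure of $\T$ in \cite{Wal10} are of this kind.

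For any three local trivializations, labelled $i,j,k$, the equation
\begin{equation}\label{eq:c}
s_i(\gamma_1)\,s_j(\gamma_2)=s_k(\gamma_1\gamma_2)+c_{ijk}(\gamma_1,\gamma_2)
\end{equation}
defines a $\U$-valued function on the open set where $\gamma_1\in V_i$, $\gamma_2\in V_j$ and $\gamma_1\gamma_2\in V_k$.

\begin{lemma}\label{lem:smooth}
The functions $c_{ijk}$ are smooth.
\end{lemma}

\begin{proof}
Consider the cochain
\[
\lambda:=t_i(z,g_1)+t_j(z,g_2)-\mu(g_1,g_2)-t_k(z,g_1g_2)
\]
on the open subset of $S^1\times G^2$ where the indicated pullbacks are defined. By \eqref{eq:prod}, $c_{ijk}(\gamma_1,\gamma_2)$ is the class of its pullback along the graph of $(\gamma_1,\gamma_2)$. By \eqref{eq:main}, $D\lambda=\rho-B_i-B_j+B_k$ is a global form. So Lemma \ref{lem:circle} gives $\lambda=A+Db$ on a tube around any given pair of loops, with a 1-form $A$. For all pairs with graph in this tube,
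\[
c_{ijk}(\gamma_1,\gamma_2)=\int_{S^1}(\id,\gamma_1,\gamma_2)^*A\mod\Z,
\]
which is smooth in $(\gamma_1,\gamma_2)$.
\end{proof}

\begin{theorem}\label{th:loop}
For every multiplicative bundle gerbe with connection over a Lie group $G$, the charts $(\gamma,u)\mapsto s_i(\gamma)+u$ make $\T$ a principal $\U$-bundle over $LG$. With the product \eqref{eq:prod} it is a Fr\'echet Lie group, and
\[
1\to\U\to\T\to LG\to1
\]
is a central extension of Fr\'echet Lie groups.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:group}, only smoothness is left. Choose a label $0$ such that $V_0$ contains the constant loop $1$. For $\gamma\in V_i\cap V_j$, we expand $s_i(\gamma)s_0(1)$ in two ways by \eqref{eq:c} and obtain
\[
s_j(\gamma)=s_i(\gamma)+c_{i0i}(\gamma,1)-c_{i0j}(\gamma,1).
\]
So the transition functions are smooth by Lemma \ref{lem:smooth}. In the charts, the product is
\[
(\gamma_1,u_1)(\gamma_2,u_2)=\big(\gamma_1\gamma_2,\ u_1+u_2+c_{ijk}(\gamma_1,\gamma_2)\big).
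\]
If $s_0(1)+u_0$ is the identity element, the inversion is
\[
(\gamma,u)^{-1}=\big(\gamma^{-1},\ u_0-u-c_{ij0}(\gamma,\gamma^{-1})\big).
\]
Both are smooth by the same lemma.
\end{proof}

\subsection*{The Chern-Simons Bundle 2-Gerbe}

Let $P$ be an invariant symmetric bilinear form on $\mathfrak g$. For $\mathfrak g$-valued forms we write $\pair{A}{B}:=P(A\wedge B)$ and $A^2:=\frac12[A\wedge A]$, with the graded bracket. The left and right invariant Maurer-Cartan forms are $\theta$ and $\bar\theta$, so that $\dd\theta=-\theta^2$. For a 1-form $A$ put
\[
TP(A):=\pair{A}{\dd A}+\tfrac23\pair{A}{A^2}.
\]
As in \cite{Wal10}, we assume that the curvatures of $(\G,\M,\alpha)$ come from such a $P$:
\begin{equation}\label{eq:Hrho}
H=TP(\theta)=-\tfrac13\pair{\theta}{\theta^2},\qquad \rho=-\pair{\theta_1}{\bar\theta_2}.
\end{equation}
The forms printed in \cite{Wal10} are those that \eqref{eq:Hrho} assigns to $-P/2$, so the same gerbes are covered. Our normalization is the one for which Lemma \ref{lem:forms} holds.

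Let $E\to M$ be a principal $G$-bundle with connection $A$, and put $C:=TP(A)$. Then $\dd C=\pair{\dd A+A^2}{\dd A+A^2}$ is the pullback of the Pontryagin form $F_A\in\Omega^4(M)$ \cite{CS74}. The maps
\[
g:E^{[q+1]}\to G^q:(e,eg_1,eg_1g_2,\dots)\mapsto(g_1,g_2,\dots)
\]
form a simplicial map. Its realization is a classifying map $f:M\to BG$ of $E$ \cite{Seg68}. With $A_i$ the pullback of $A$ from the $i$-th factor, we put $\omega:=\pair{A_1}{g^*\bar\theta}\in\Omega^2(E^{[2]})$. The following identities are classical.

\begin{lemma}\label{lem:forms}
$\Delta C=g^*H+\dd\omega$ and $\Delta\omega=-g^*\rho$.
\end{lemma}

\begin{proof}
We suppress $g^*$. On $E^{[2]}$ we have $A_2=B+\theta$ and $\omega=\pair B\theta$, where $B:=\Ad_g^{-1}A_1$. From $\dd B=\Ad_g^{-1}\dd A_1-[\theta\wedge B]$ we get $TP(B)=TP(A_1)-2\pair{\theta}{B^2}$. Hence
\begin{align*}
TP(A_2)&=TP(B)+H+\pair{\theta}{\dd B}+\pair{B}{\dd\theta}+2\pair{\theta}{B^2}+2\pair{B}{\theta^2}\\
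&=TP(A_1)+H+\pair{\dd B}{\theta}-\pair{B}{\dd\theta}\\
&=TP(A_1)+H+\dd\omega.
\end{align*}
On $E^{[3]}$ we have $\bar\theta_{12}=\bar\theta_1+\Ad_{g_1}\bar\theta_2$, and so
\[
\Delta\omega=\pair{A_2}{\bar\theta_2}-\pair{A_1}{\bar\theta_{12}}+\pair{A_1}{\bar\theta_1}
=\pair{A_2-\Ad_{g_1}^{-1}A_1}{\bar\theta_2}=\pair{\theta_1}{\bar\theta_2}.\qedhere
\]
\end{proof}

A \emph{bundle 2-gerbe with connection} \cite{Ste04} on the submersion $E\to M$ with 3-form $C$ consists of a bundle gerbe $\mathcal H$ with connection of curvature $\Delta C$ over $E^{[2]}$, a product 1-isomorphism over $E^{[3]}$, and an associator over $E^{[4]}$ that satisfies the pentagon axiom. Its curvature is the 4-form on $M$ whose pullback is $\dd C$.

Form the total complex of the $K(E^{[q+1]})$, $q\ge0$, with the same differential $\D$. As in \eqref{eq:main}, the four conditions just listed say that $-C$ and the local data make up a cochain $y$ of degree three with $\D y=(\dd C,0,0,0,0)$. The characteristic class of the 2-gerbe is the image of the $\sU$-valued cocycle $p(y)$ in $H^4(E^{[\bullet+1]},\Z)\cong H^4(M,\Z)$ under the connecting homomorphism.

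\begin{theorem}\label{th:cs}
Assume \eqref{eq:Hrho}. The 3-form $TP(A)$, the bundle gerbe $\mathcal H:=g^*\G\otimes\I_\omega$, the product $g^*\M\otimes\id$ and the associator $g^*\alpha\otimes\id$ form a bundle 2-gerbe with connection over $M$. Its characteristic class is $f^*\MC(\G,\M,\alpha)$, and its curvature is $F_A$.
\end{theorem}

\begin{proof}
These data are the cochain $y=g^*x+(-C,\omega,0,0)$. By \eqref{eq:main} and Lemma \ref{lem:forms},
\[
\D y=\big(\dd C,\ g^*H+\dd\omega-\Delta C,\ g^*\rho+\Delta\omega,\ 0,\ 0\big)=(\dd C,0,0,0,0).
\]
So $y$ is a bundle 2-gerbe with connection of curvature $F_A$. The projection $p$ annihilates $C$ and $\omega$. Hence $p(y)=g^*p(x)$, which gives the characteristic class.
\end{proof}

\end{document}
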